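\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\la}{\lambda}
\newcommand{\half}{\frac12}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\sca}{\mathrm{sc}}
\newcommand{\diag}{\mathrm{diag}}

\title{Inverse scattering from the Hawking spectrum\\ in static black hole spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the energy spectrum of Hawking radiation determines the black hole that emits it. The black hole is smooth, static, spherically symmetric and asymptotically flat, with positive mass and a non-degenerate horizon. First, we obtain a complete low-energy expansion of its transmission probabilities and show that the logarithmic terms separate the multipoles from their sum. It follows that the photon spectrum determines the conformal class of the exterior, and the metric itself when $g_{tt}g_{rr}=-1$. Second, under one explicit non-degeneracy condition, the combined spectrum of photons and of a massless scalar field determines the whole metric. We assume neither analyticity, nor a condition on photon spheres, nor knowledge of the temperature.
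\end{abstract}

\section{Introduction}

A black hole radiates \cite{Ha}, and a distant observer who collects the radiation records its energy spectrum. The subject of this paper is the inverse problem attached to that measurement. We work with the static, spherically symmetric, asymptotically flat black holes described in Section \ref{S2}. No field equations are imposed, so the unknowns are functions of the radius rather than a few parameters. The class contains the subextremal Reissner-Nordstr\"om black holes, black holes surrounded by matter, and many models of modified gravity. The question is the following: can two different black holes of this class emit the same spectrum?

We begin with the data. A massless field splits into multipoles, and the multipole of order $l$ and energy $\la$ crosses the potential barrier around the hole with a probability $\Gamma_l(\la)$, called the greybody factor. For each bosonic polarization, the power emitted per unit energy is \cite{Ha,Pa}
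\begin{equation}\label{Hawking}
 \mathcal P(\la)=\frac{\la}{2\pi}\,\frac{N(\la)}{e^{2\pi\la/\kappa}-1},\qquad N(\la)=\sum_l(2l+1)\Gamma_l(\la),
\end{equation}
where $\kappa$ is the surface gravity. The absorption cross section is $\pi\la^{-2}N(\la)$. Compared with the scattering matrix, these data are poor in two ways. They contain no phase, and they do not distinguish the multipoles.

The problem was posed by V\"olkel, Konoplya and Kokkotas \cite{VKK}. They fit the first greybody factors to the spectrum and invert a WKB formula. This gives the approximate widths of the barriers, which infinitely many potentials share, and uniqueness is left open. At high energy the absorption cross section is governed by the photon sphere \cite{DEF}, and at low energy the scalar one tends to the area of the horizon \cite{DGM}. We refer to \cite{KZ} for a recent review. The rigorous inverse results known to us use other data. Daud\'e and Nicoleau \cite{DN1} recover the parameters of a (de Sitter)-Reissner-Nordstr\"om black hole from the high-energy expansion of the transmission operators, and, when the cosmological constant is positive, from the reflection coefficients on an interval of energy. Uhlmann and Wang \cite{UW} recover the mass of a de Sitter-Schwarzschild black hole from one quasinormal mode. For general radial metrics with two horizons, uniqueness is proved in \cite{DN2,DGN} from the reflection coefficients at a fixed energy, and in \cite{DGN} from the transmission coefficients, with their phases, together with some reflection coefficients. We know of no uniqueness theorem for an infinite-dimensional class of metrics from the data (\ref{Hawking}).

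In Section \ref{S3} we consider photons. Maxwell's equations are conformally invariant, so at best one can recover the conformal class of the metric. We prove that the spectrum does determine it, and hence determines the metric when $g_{tt}g_{rr}=-1$. Only the asymptotic expansion of the spectrum at $\la=0$ is used, and only up to an unknown smooth factor. In particular, the temperature and the distance of the black hole need not be known.

In Section \ref{S4} we add a minimally coupled massless scalar field. The observer measures only the sum of the two spectra. We prove that this single function determines both functions that describe a general static metric, provided one explicit quantity built from the expansion of the metric at infinity does not vanish. All our results are uniqueness statements; we make no claim about stability.

We end with a few words on the method, which has points in common with that of \cite{DN1}. There, the equation is conjugated to a model with explicit phases, the transmission coefficients are expanded in the energy, and the terms are sorted by their dependence on $l$. A second argument of \cite{DN1} uses exponential decay to continue scattering data to a strip before applying a Marchenko theorem. We expand the transmission probabilities at low energy, using a normal form. The long-range part of the metric then gives
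\[
 \Gamma_l(\la)\approx c_l\,\la^{2l+2}\,e^{2\gamma_l\la^2\log\la}.
\]
For the Schwarzschild metric, $c_l$ is given in \cite{Pa} and $l+\gamma_l\la^2$ is the beginning of the renormalized angular momentum of \cite{MST}; see also \cite{GR}. Our main observation is that $\la^2\log\la$ can be treated as an independent variable. As functions of this variable, different multipoles have different complex periods, so they can be separated from their sum at every order. This yields $c_l$ for all large $l$. These numbers are essentially values of the Jost function of the static equation. We conclude with a similar strip argument, in the complex angular momentum as in \cite{Ra,DN2}, and with Bennewitz's proof \cite{Be} of the Borg-Marchenko theorem. The expansion itself is modelled on the classical study of the passage near a resonant saddle \cite{Ro}.

\section{Static black holes and greybody factors}\label{S2}

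In this section we describe the metrics and the fields, and we prove two direct results: a bound on the high multipoles and the basic properties of static solutions.

\subsection{Static spherically symmetric black holes}

On $\R_t\times(r_0,+\infty)_r\times S^2$ we consider the metric
\begin{equation}\label{metric}
 g=\Omega(r)^2\big(F(r)\,dt^2-F(r)^{-1}dr^2-r^2d\omega^2\big).
\end{equation}
We put $s=1/r$ and regard functions of $r$ as functions of $s$ when convenient. We call $g$ \emph{admissible} if $F$ and $\Omega$ are smooth in $s\in[0,1/r_0]$, if $\Omega>0$, if $F>0$ for $r>r_0$, and if
\[
 F(r_0)=0,\qquad \kappa:=\half\frac{dF}{dr}(r_0)>0,
\]
\[
 \Omega=1+O(s),\qquad F=1-2Ms+F_2s^2+O(s^3),\qquad M>0.
\]
The radius $r_0$ is part of the unknown.

The form (\ref{metric}) is general. A metric $g_0(R)dt^2-g_1(R)dR^2-R^2d\omega^2$, with $g_0g_1$ smooth and positive in $1/R$ up to the horizon and $g_0,g_1\to1$ at infinity, is brought to it by
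\[
 \frac1r=\int_R^{\infty}\sqrt{g_0g_1}\,\frac{dR'}{R'^2},\qquad \Omega=\frac Rr .
\]
The case $g_0g_1=1$ is $\Omega=1$. The Reissner-Nordstr\"om metric has $\Omega=1$ and $F_2=Q^2$.

We use the Regge-Wheeler variable $x\in\R$, defined by $dx=dr/F$, and the function $a=\sqrt F/r$. Then $a^2=O(e^{2\kappa x})$ as $x\to-\infty$, and $x^2a^2\to1$ as $x\to+\infty$.

\subsection{Field equations and direct scattering results}

Throughout, $L=l(l+1)$ and $\mu=l+\half$. After separation of variables, both fields satisfy
\begin{equation}\label{RW}
 -u_{xx}+V_l\,u=\la^2u,\qquad V_l=(L+w)\,a^2 .
\end{equation}
For either polarization of the photon, $l\ge1$ and $w=0$. For the scalar field, $l\ge0$ and
\[
 w=\frac{r}{\Omega}\,\partial_r\big(F\,\partial_r(r\Omega)\big).
\]
In both cases $w$ is smooth in $s$. We write $w=w_1s+w_2s^2+O(s^3)$; for the scalar field $w_1=2M$. Statements that do not mention a field hold for both, and we add the superscripts $\ph$, $\sca$ when necessary.

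For $\la>0$ let $\psi_l$ and $f_l$ be the solutions of (\ref{RW}) with $\psi_l\sim e^{-i\la x}$ at $-\infty$ and $f_l\sim e^{i\la x}$ at $+\infty$. The first is given by the Volterra equation
\begin{equation}\label{Volterra}
 \psi_l(x)=e^{-i\la x}+\int_{-\infty}^x\frac{\sin\la(x-y)}{\la}\,V_l(y)\psi_l(y)\,dy ,
\end{equation}
and it is holomorphic in $|\la|<\kappa$ because $V_l=O(e^{2\kappa x})$. The greybody factor is
\begin{equation}\label{Gamma}
 \Gamma_l(\la)=\frac{4\la^2}{|W_l(\la)|^2},\qquad W_l=\psi_l\,\partial_xf_l-f_l\,\partial_x\psi_l .
\end{equation}
We are free to multiply $f_l$ by a factor of modulus one.

\begin{lemma}\label{Tail}
There is $C>0$ such that $\Gamma_l(\la)\le\la^{-2}(C\la/l)^l$ for $l\ge\max(2,C\la)$. In particular the series $N(\la)$ converges, and for $n\geq1$ we have $\sum_{l>n}(2l+1)\Gamma_l(\la)=O(\la^{n-1})$ as $\la\to0$.
\end{lemma}

\noindent\textit{Proof}: Choose $x_1>0$ such that $l^2/(2x^2)\le V_l\le4l^2/x^2$ for $x\ge x_1$ and $l\ge2$. Put $x_2=l/(2\la)$ and assume $x_2\ge2x_1$. Let $u=T\psi_l$ be the solution equal to $e^{-i\la x}+Re^{i\la x}+o(1)$ at $+\infty$. Then $|T|^2=\Gamma_l$, $|R|\le1$ and $\mathrm{Im}(\bar uu_x)=-\la|T|^2$.

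The $k$-th iterate in (\ref{Volterra}) is at most $(Cl^2)^k/(k!)^2$ at $x_1$, so $|u(x_1)|\le|T|e^{Cl}$. Gronwall's inequality from $+\infty$ gives
\[
 |u(x_2)|\le2\exp\Big(\la^{-1}\int_{x_2}^\infty V_l\,dx\Big)\le2e^{8l}.
\]
Let $\vartheta$ solve (\ref{RW}) with $\vartheta(x_1)=0$ and $\vartheta_x(x_1)=1$. On $[x_1,x_2]$ we have $V_l-\la^2\ge l^2/(4x^2)$, and comparison with the Euler equation gives $\vartheta(x_2)\ge c\,l^{-1}(x_2/x_1)^{l/2}$. Since the equation is real,
\[
 \mathrm{Im}\big(\overline{u(x_1)}\,u(x_2)\big)=-\la|T|^2\vartheta(x_2).
\]
Hence $|T|\le2e^{(C+8)l}/(\la\vartheta(x_2))$, which is the claim. $\diamondsuit$

\subsection{Static solutions}

Set $X=\int_{r_0}^r dr'/(r'\sqrt F)\in(0,+\infty)$, so that $dX=a\,dx$ and $ds=-a\,dX$. Near the horizon $a/X$ is a smooth function of $X^2$, equal to $\kappa$ at $0$. At infinity $r=r_\infty e^X(1+O(e^{-X}))$ for some $r_\infty>0$. At $\la=0$, the substitution $y=a^{1/2}u$ turns (\ref{RW}) into
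\begin{equation}\label{Static}
 -y''+q(X)\,y=-\mu^2y,\qquad q=\frac{(a^{1/2})''}{a^{1/2}}+w-\frac14 ,
\end{equation}
where primes denote $X$-derivatives. With $h(s)=s^2F$ we have $(a^{1/2})''/a^{1/2}=h_{ss}/4-h_s^2/(16h)$. Therefore
\begin{equation}\label{qAsymp}
 q=-\frac1{4X^2}+O(1)\quad(X\to0),\qquad q=\frac{w_1-2M}{r_\infty}\,e^{-X}+O(e^{-2X})\quad(X\to\infty).
\end{equation}

We now let $\mu$ be complex. Let $\varphi(X,\mu)$ be the solution of (\ref{Static}) with $\varphi\sim X^{1/2}$ at $0$. It is entire and even in $\mu$. Let $\chi(X,\mu)=e^{-\mu X}m(X,\mu)$ be the Jost solution, defined by
\begin{equation}\label{Jost}
 m(X,\mu)=1+\int_X^\infty\frac{1-e^{-2\mu(Y-X)}}{2\mu}\,q(Y)\,m(Y,\mu)\,dY .
\end{equation}
By (\ref{qAsymp}), it is holomorphic for $\re\mu>-\half$. So is the Jost function $\J(\mu)=\chi\varphi'-\chi'\varphi$.

\begin{lemma}\label{StaticLemma}
\begin{enumerate}
\item[(i)] For fixed $X$, as $|\mu|\to\infty$ in $\re\mu\ge0$,
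\[
 \varphi=O(|\mu|^{-1/2}e^{X\re\mu}),\quad \chi=O(e^{-X\re\mu}),\quad \J(\mu)=(2\mu/\pi)^{1/2}+O(|\mu|^{-1/2}).
\]
\item[(ii)] The function $\varphi(\cdot,\half)$ is a positive multiple of $a^{1/2}$ for photons, and of $r\Omega a^{1/2}$ for the scalar field. In $\re\mu\ge\half$, the function $\J^{\ph}$ has only a simple zero at $\half$, and $\J^{\sca}$ has no zero.
\item[(iii)] At $\la=0$ we have $\psi_l\sim A_l\,r^{l+1}$ as $r\to\infty$, where
\begin{equation}\label{Al}
 A_l=\frac{\kappa^{1/2}}{2\mu}\,r_\infty^{-\mu}\,\J(\mu)>0,\qquad \mu=l+\half .
\end{equation}
\end{enumerate}
\end{lemma}

\noindent\textit{Proof}: (i) From (\ref{Jost}), $\chi=e^{-\mu X}(1+O(|\mu|^{-1}))$ and $\chi'=-\mu e^{-\mu X}(1+O(|\mu|^{-1}))$. Since $q+1/(4X^2)$ is bounded, the classical comparison with Bessel functions (\cite{Ol}, Chapter 12) gives
\[
 \varphi=\sqrt X\,I_0(\mu X)+O(|\mu|^{-3/2}e^{X\re\mu}),\quad
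 \varphi'=\mu\sqrt X\,I_1(\mu X)+O(|\mu|^{-1/2}e^{X\re\mu}).
\]
It remains to use $e^{-z}(I_0+I_1)(z)=(2/\pi z)^{1/2}+O(|z|^{-3/2})$, valid for $\re z\ge0$.

(ii) For $L=\la=0$, equation (\ref{RW}) has the solution $1$ for photons and $r\Omega$ for the scalar field. This identifies $y_0=\varphi(\cdot,\half)>0$. If $\J(\mu)=0$ with $\re\mu\ge\half$, then $\varphi$ decays exponentially, and an integration by parts gives
\[
 \Big(\mu^2-\frac14\Big)\int_0^\infty|\varphi|^2dX=-\int_0^\infty y_0^2\,\big|(\varphi/y_0)'\big|^2dX .
\]
Hence $\mu=\half$. Now $y_0$ decays for photons and grows for the scalar field. In the first case the zero is simple, because $\partial_\mu\J(\half)=\int_0^\infty\chi\varphi\,dX\ne0$.

(iii) We have $a^{1/2}\psi_l=\kappa^{1/2}\varphi$, and $\varphi\sim\J(\mu)e^{\mu X}/(2\mu)$ at infinity. Positivity follows from (i) and (ii). $\diamondsuit$

\section{The inverse problem for the photon spectrum}\label{S3}

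In this section we compare two black holes $g$ and $\tilde g$. Every object attached to the second one carries a tilde. We make two assumptions.

\medskip\noindent\emph{Assumption 1}: The metrics $g$ and $\tilde g$ are admissible.

\medskip\noindent\emph{Assumption 2}: There is a function $b\in C^\infty([0,1])$ such that
\[
 N^{\ph}(\la)=b(\la)\,\tilde N^{\ph}(\la)+O(\la^k)\quad\text{for every }k,
\]
as $\la\to0$ along some sequence of positive energies.

\medskip Our first main result is the following.

\begin{theorem}\label{Main1}
Under Assumptions 1 and 2, we have $r_0=\tilde r_0$ and $F=\tilde F$. Thus $g$ and $\tilde g$ are conformal, and they are equal if $\Omega=\tilde\Omega=1$.
\end{theorem}

Equality of the Hawking spectra (\ref{Hawking}) on an interval $(0,\varepsilon)$ gives Assumption 2 with $b=(e^{2\pi\la/\kappa}-1)/(e^{2\pi\la/\tilde\kappa}-1)$. Equality of the absorption cross sections gives it with $b=1$. Hence we obtain

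\begin{coro}
The photon Hawking spectrum of an admissible black hole, known on an arbitrarily small interval $(0,\varepsilon)$, determines $F$. So does its absorption cross section.
\end{coro}

The proof rests on an expansion of $\Gamma_l$ in the two quantities
\[
 \la\qquad\text{and}\qquad v=\la^2\log\la .
\]
If $G_m$ are holomorphic near $0$, we write $\Gamma(\la)\sim\sum_m\la^mG_m(v)$ when Taylor expansion of the $G_m$ gives an asymptotic series for $\Gamma$ as $\la\to0^+$. The monomials $\la^mv^j=\la^{m+2j}(\log\la)^j$ are distinct. So \emph{each germ $G_m$ is determined by $\Gamma$}, even modulo $O(\la^\infty)$ and along a sequence.

For $\nu\in\C\setminus\{0\}$, let $\E(\nu)$ be the algebra of polynomials in $v$ whose coefficients are meromorphic functions of $v\in\C$ with period $i\pi/\nu$. Let $\E(0)$ be the algebra of rational functions.

\begin{theorem}[Low-energy formulae]\label{Expansion}
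For each $l$ there are $\nu_l\in\C$ and functions $G_{l,m}\in\E(\nu_l)$, holomorphic at $0$, such that
\begin{equation}\label{Exp}
 \Gamma_l(\la)\sim\la^{2l+2}\sum_{m\ge0}\la^m\,G_{l,m}(v),\qquad G_{l,0}(0)=c_l:=\frac{4}{\big((2l+1)!!\,A_l\big)^2}.
\end{equation}
For $l\ge2$ we have $\nu_l=\gamma_l$ and $G_{l,0}(v)=c_l\,e^{2\gamma_lv}$, where
\begin{align}
 \gamma_l^{\ph}&=\frac{(6F_2-30M^2)L^2+10M^2L+6M^2}{(2l+1)\,L\,(4L-3)},\label{gph}\\
 \gamma_l^{\sca}&=\frac{(6F_2-30M^2)L+22M^2+2w_2}{(2l+1)(4L-3)}.\label{gsc}
\end{align}
\end{theorem}

\begin{remark}
For the Schwarzschild metric, $F_2=w_2=0$, and (\ref{gph}), (\ref{gsc}) agree with \cite{MST}.
\end{remark}

\begin{remark}
The long-range tail is what makes Theorem \ref{Main1} true in this form. If $F=1$ near infinity, the construction below produces no logarithm. Any two such black holes then satisfy Assumption 2 for a suitable $b$.
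\end{remark}

The plan is as follows. The solution $\psi_l$ depends smoothly on $\la$ at fixed $r$, and $f_l$ depends smoothly on $\la$ at fixed $\rho=\la r$. All logarithms are created in the region $1\ll r\ll1/\la$, where we conjugate the equation to an explicit model. This gives Theorem \ref{Expansion}. We then show that the numbers $A_l$ determine the metric, and finally we extract them from $N$.

\subsection{A normal form between the two zones}

Put $\eta=r^{-1/2}F^{1/2}u$. We use the variables $s=1/r$ and $\rho=\la r$, so that $s\rho=\la$ and
\[
 \partial:=r\partial_r=\rho\,\partial_\rho-s\,\partial_s .
\]
Equation (\ref{RW}) becomes
\begin{equation}\label{U}
 \partial^2\eta=U(s,\rho)\,\eta,\qquad U=\frac14+\frac{L+w}{F}+\frac{r^2\,\partial_r^2F^{1/2}}{F^{1/2}}-\frac{\rho^2}{F^2}.
\end{equation}
The function $U$ is smooth near $(0,0)$ and even in $\rho$. Modulo $s^3$,
\[
 U=\mu^2+U_1s+U_2s^2-\rho^2\big(1+4Ms+(12M^2-2F_2)s^2\big),
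\]
where
\[
 U_1=2M(L-1)+w_1,\qquad U_2=(4M^2-F_2)L+3F_2-5M^2+w_2+2Mw_1 .
\]
The vector $Y=(\eta,\partial\eta)^T$ solves $\partial Y=\A Y$ with $\A=\left(\begin{smallmatrix}0&1\\U&0\end{smallmatrix}\right)$. The Wronskian in $x$ of two solutions equals the determinant of their vectors $Y$.

\begin{lemma}\label{NF}
There is a real formal power series $P(s,\rho)$, with $P(0,0)=\left(\begin{smallmatrix}1&1\\ \mu&-\mu\end{smallmatrix}\right)$, such that $\partial P=\A P-P\B$, where
\[
 \B=\begin{pmatrix}\mu+\alpha(\la)&\rho^{2\mu}\beta(\la)\\ s^{2\mu}\delta(\la)&-\mu-\alpha(\la)\end{pmatrix},\qquad\la=s\rho .
\]
The series $\alpha,\delta$ are even, $\beta$ is odd, $\alpha(0)=0$, and $\det P$ is a series in $\la$. For $l\ge1$ we have $\alpha=\gamma_l\la^2+O(\la^4)$, with $\gamma_l$ given by (\ref{gph}) or (\ref{gsc}). For $l=0$ we have $\delta(0)=0$.
\end{lemma}

\noindent\textit{Proof}: Conjugation by $P(0,0)$ turns $\A(0,0)$ into $\diag(\mu,-\mu)$. We then solve degree by degree, using $\partial(s^i\rho^j)=(j-i)s^i\rho^j$. A monomial $s^i\rho^j$ can be removed unless $j=i$ on the diagonal, $j-i=2\mu$ in the entry $(1,2)$, or $i-j=2\mu$ in the entry $(2,1)$. Only even $j$ occur and $2\mu$ is odd, which gives the parities. Next, $\mathrm{tr}\,\B=-\partial\log\det P$. The left side contains only monomials with $i=j$ and the right side contains none, so both vanish.

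Let $l\ge1$, and work modulo the ideal $(s^3,\rho^4)$, which is stable under $\partial$. Then $\B$ is diagonal, and $z=P_{21}/P_{11}$ satisfies
\[
 \partial z+z^2=U,\qquad z=\mu+\alpha+\partial\log P_{11}.
\]
So the coefficient of $\la^2$ in $\alpha$ is the coefficient $z_{22}$ of $s^2\rho^2$ in $z$. The Riccati equation gives successively
\[
 z_{10}=\frac{U_1}{2l},\quad z_{20}=\frac{U_2-z_{10}^2}{2l-1},\quad z_{02}=-\frac1{2l+3},\quad z_{12}=-\frac{4M+2z_{10}z_{02}}{2l+2},
\]
and
\begin{align*}
 (2l+1)z_{22}&=2F_2-12M^2-2z_{10}z_{12}-2z_{20}z_{02}\\
 &=2F_2-12M^2+\frac{2MU_1}{L}+\frac{2U_2}{4L-3}-\frac{3U_1^2}{2L(4L-3)} .
\end{align*}
Inserting $U_1$ and $U_2$ gives (\ref{gph}) and (\ref{gsc}).

Let $l=0$, so that the field is scalar, and set $\rho=0$. The solution $u=r\Omega$ gives $P^{-1}Y=r^{1/2}(\zeta_1(s),\zeta_2(s))^T$, where the $\zeta_j$ are power series and $\zeta_1(0)=1$. The second row of the system reads $(1-s\partial_s)\zeta_2=\delta(0)\,s\,\zeta_1$. Its coefficient of $s$ gives $\delta(0)=0$. $\diamondsuit$

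\medskip We associate with $\B$ the matrices
\[
 \Theta=\begin{pmatrix}\alpha&\la^{2\mu}\beta\\ \delta&-\alpha\end{pmatrix},\qquad
 \hat\Theta=\Delta^{-1}\Theta\Delta=\begin{pmatrix}\alpha&\beta\\ \la^{2\mu}\delta&-\alpha\end{pmatrix},\qquad \Delta=\diag(\la^\mu,\la^{-\mu}).
\]
By Lemma \ref{NF}, $\Theta^2=(\alpha^2+\la^{2\mu}\beta\delta)I=\la^4\theta I$ for a real power series $\theta(\la)$, and $\theta(0)=\gamma_l^2$ when $l\ge2$. Consequently
\begin{equation}\label{Power}
 \la^{\Theta}=\cosh(\sqrt\theta\,v)\,I+\frac{\sinh(\sqrt\theta\,v)}{\sqrt\theta}\,\la^{-2}\Theta .
\end{equation}

\subsection{Asymptotics of $W_l(\la)$}

\begin{prop}\label{Wasymp}
After multiplying $f_l$ by a factor of modulus one, there are formal series $p_0,p_1\in\C[[\la]]$ such that
\begin{equation}\label{D}
 \la^lW_l(\la)\sim D:=p_0(\la)\cosh(\sqrt\theta\,v)+p_1(\la)\frac{\sinh(\sqrt\theta\,v)}{\sqrt\theta}.
\end{equation}
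Moreover $|p_0(0)|=(2l+1)!!\,A_l$, and $p_1(0)=-\gamma_l\,p_0(0)$ for $l\ge1$.
\end{prop}

\noindent\textit{Proof}: Fix a large integer $n$, and an integer $K$ much larger than $n$ and $l$. Truncate $P$ and $\B$ to total degree less than $K$, and form $\Theta$, $\hat\Theta$ from the truncated $\B$. We keep the same letters. Choose $\varepsilon>0$ so that $P$ is invertible for $0\le s,\rho\le\varepsilon$. In this square, $Z=P^{-1}Y$ solves $\partial Z=(\B+E)Z$, where $E$ is smooth and vanishes to order $K$ at the origin. The model $\partial Z=\B Z$ has the two fundamental matrices
\begin{equation}\label{Phi}
 \Phi=\diag(r^\mu,r^{-\mu})\,r^{\Theta},\qquad \hat\Phi=\diag(\rho^\mu,\rho^{-\mu})\,\rho^{\hat\Theta}=\Phi\,\la^{\Theta}\Delta ,
\end{equation}
both of determinant one.

\medskip\noindent\emph{The near zone $1/\varepsilon\le r\le\la^{-1/2}$.} Write the vector of $\psi_l$ as $Y=P\Phi\,k(r,\la)$. Then $\partial k=\Phi^{-1}E\Phi\,k$, and $k(1/\varepsilon,\la)$ is smooth in $\la$ up to $0$. In this zone $\rho\le s$. The matrices $r^{\pm\Theta}$ and their $\la$-derivatives are bounded by powers of $\log r$, since $\Theta^2=O(\la^4)$. A $\la$-derivative of $E(1/r,\la r)$ costs at most a factor $r^2$. Hence, for $K$ large,
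\[
 \big|\partial_\la^j(\Phi^{-1}E\Phi)\big|\le Cr^{2\mu+1+2j-K}\le Cr^{-2n},\qquad 0\le j\le n .
\]
By Gronwall's inequality, the derivatives $\partial_\la^jk$, $j\le n$, are bounded in the zone. At $\la=0$ they converge as $r\to\infty$, with error $O(r^{-2n})$. Taylor's formula in $\la$ then gives
\begin{equation}\label{Near}
 k(\la^{-1/2},\la)=\sigma(\la)+O(\la^n)
\end{equation}
for a polynomial $\sigma=(\sigma_1,\sigma_2)^T$. Since $\Theta(0)$ is strictly lower triangular, Lemma \ref{StaticLemma}(iii) gives $\sigma_1(0)=A_l$.

\medskip\noindent\emph{The far zone $\la^{1/2}\le\rho\le\varepsilon$.} Regard $F$ and $w$ as functions of $s$, and put $\xi(\rho,\la)=\int_1^\rho d\rho'/F(\la/\rho')$. This differs from $\la x$ by a real function of $\la$. We normalize $f_l$ by
\[
 f_l(\rho)=e^{i\xi(\rho,\la)}+\int_\rho^\infty\sin\big(\xi(\rho',\la)-\xi(\rho,\la)\big)\,\big(L+w(\la/\rho')\big)\,f_l(\rho')\,\frac{d\rho'}{\rho'^2}.
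\]
For $\rho\ge\varepsilon$, the $\la$-derivatives of $\xi$ are $O(\log(2+\rho))$, and powers of this are integrable against $\rho^{-2}$. So $f_l$ and $\partial f_l$ at $\rho=\varepsilon$ are smooth in $\la$ up to $0$. At $\la=0$, $f_l$ is a Riccati-Hankel function, and $|f_l|\sim(2l-1)!!\,\rho^{-l}$ as $\rho\to0$.

Write the vector of $f_l$ as $Y=\la^{1/2}P\hat\Phi\,\hat k(\rho,\la)$. In this zone $s\le\rho$, and the preceding argument applies with $1/\rho$ in place of $r$. It gives
\begin{equation}\label{Far}
 \hat k(\la^{1/2},\la)=\tau(\la)+O(\la^n)
\end{equation}
for a polynomial $\tau$. Since $\hat\Theta(0)=0$, we have $|\tau_2(0)|=(2l-1)!!$.

\medskip\noindent\emph{Matching.} We compute the Wronskian at $s=\rho=\la^{1/2}$. There $\det P=d(\la)+O(\la^n)$, where $d$ is a polynomial with $d(0)=-2\mu$. Put $\tau^\sharp=(\la^{2\mu}\tau_1,\tau_2)^T$. From (\ref{Phi}), (\ref{Near}), (\ref{Far}) and $\la^\Theta=O(|\log\la|)$, we get
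\[
 \la^lW_l=d\,\det\big(\sigma,\la^\Theta\tau^\sharp\big)+O(\la^{n-1}).
\]
By (\ref{Power}), this has the form (\ref{D}) up to $O(\la^{n-1})$, with
\[
 p_0=d\,\det(\sigma,\tau^\sharp),\qquad p_1=\la^{-2}d\,\det(\sigma,\Theta\tau^\sharp).
\]
Now
\[
 \Theta\tau^\sharp=\big(\la^{2\mu}(\alpha\tau_1+\beta\tau_2),\ \la^{2\mu}\delta\tau_1-\alpha\tau_2\big)^T .
\]
By Lemma \ref{NF} this vector is divisible by $\la^2$, so $p_1$ is a polynomial. For $l\ge1$ it equals $-\gamma_l\la^2(0,\tau_2(0))^T+O(\la^3)$. This gives the stated values at $0$.

Finally, $p_0$ and $\la^2p_1$ are the coefficients of $(\log\la)^0$ and $(\log\la)^1$ in the expansion of $\la^lW_l$. Their Taylor coefficients therefore stabilize as $n\to\infty$, and define the required formal series. $\diamondsuit$

\subsection{The inverse problem at zero energy}

\begin{prop}\label{Zero}
Consider the same field on two admissible black holes. Assume that $\tilde A_l=CA_l$ for all large $l$, where $C$ is a constant. For photons, assume also $M=\tilde M$. Then $r_\infty=\tilde r_\infty$ and $\varphi(X,\half)=\tilde\varphi(X,\half)$ for all $X>0$.
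\end{prop}

\noindent\textit{Proof}: By (\ref{Al}) and Lemma \ref{StaticLemma}(i),
\[
 \tilde A_l/A_l=(\tilde\kappa/\kappa)^{1/2}(r_\infty/\tilde r_\infty)^\mu(1+o(1)).
\]
Hence $r_\infty=\tilde r_\infty$, $C=(\tilde\kappa/\kappa)^{1/2}$, and $\J=\tilde\J$ at all large half-integers. The difference $\J-\tilde\J$ is bounded and holomorphic in $\re\mu>0$, and its zeros violate the Blaschke condition. So $\J=\tilde\J$ in $\re\mu>-\half$.

Fix $X>0$ and set
\[
 H(X,\mu)=\frac{\varphi\tilde\chi-\tilde\varphi\chi}{\J(\mu)},\qquad\re\mu>-\half .
\]
In the strip $|\re\mu|<\half$ we have $2\mu\,\varphi(\mu)=\J(\mu)\chi(-\mu)-\J(-\mu)\chi(\mu)$, and likewise for $\tilde\varphi$. Therefore
\begin{equation}\label{Strip}
 H(X,\mu)=\frac{\chi(X,-\mu)\tilde\chi(X,\mu)-\tilde\chi(X,-\mu)\chi(X,\mu)}{2\mu}.
\end{equation}
This is even and holomorphic in the strip. Thus $H$ extends to an even meromorphic function on $\C$. By Lemma \ref{StaticLemma}, it tends to $0$ at infinity, and its only possible poles are simple poles at $\pm\half$ in the photon case. For the scalar field, Liouville's theorem gives $H=0$.

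For photons, $\varphi=C_0\chi$ and $\tilde\varphi=\tilde C_0\tilde\chi$ at $\mu=\half$, with constants $C_0,\tilde C_0$. Liouville's theorem gives
\begin{equation}\label{Pole}
 H(X,\mu)=\frac{C_0-\tilde C_0}{\partial_\mu\J(\half)}\;\frac{\chi(X,\half)\,\tilde\chi(X,\half)}{\mu^2-\frac14}.
\end{equation}
Since $M=\tilde M$ and $r_\infty=\tilde r_\infty$, (\ref{qAsymp}) gives $q-\tilde q=O(e^{-2X})$. By (\ref{Jost}), $m-\tilde m=O(e^{-2X})$ at $\mu=\pm\frac14$. So $H(X,\frac14)=O(e^{-2X})$ by (\ref{Strip}). But $\chi\tilde\chi\sim e^{-X}$ in (\ref{Pole}). Hence $C_0=\tilde C_0$, and again $H=0$.

Thus $\chi/\varphi=\tilde\chi/\tilde\varphi$. Differentiating in $X$ gives $\J/\varphi^2=\J/\tilde\varphi^2$. So $\varphi^2=\tilde\varphi^2$ for $\mu>\half$, and for $\mu=\half$ by continuity. At $\mu=\half$ both functions are positive. $\diamondsuit$

\subsection{Proofs of Theorems \ref{Main1} and \ref{Expansion}}

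\noindent\textit{Proof of Theorem \ref{Expansion}}: Let $\bar D$ be the series (\ref{D}) with conjugate coefficients. Since $p_0(0)\ne0$, (\ref{Gamma}) gives $\Gamma_l\sim4\la^{2l+2}/(D\bar D)$. Choose $\nu_l$ with $\nu_l^2=\theta(0)$, taking $\nu_l=\gamma_l$ for $l\ge2$, and expand in powers of $\la$ at fixed $v$.

If $\nu_l=0$, the coefficients of $D\bar D$ are polynomials in $v$, so those of its inverse are rational. If $\nu_l\ne0$, the coefficients of $D$ and $\bar D$ are combinations of $e^{\pm\nu_lv}$ with polynomial coefficients. Those of $D\bar D$ then lie in $\E(\nu_l)$. The leading one is periodic and does not vanish at $v=0$, so its inverse lies in $\E(\nu_l)$. Hence so do all the coefficients of $1/(D\bar D)$. For $l\ge2$, the leading coefficient of $D$ is $p_0(0)e^{-\gamma_lv}$, which gives $G_{l,0}$. $\diamondsuit$

\medskip The next lemma separates the multipoles.

\begin{lemma}\label{Sep}
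Let $e_1,\dots,e_k$ be distinct nonzero real numbers and $C_1,\dots,C_k\in\C$. Suppose that
\[
 \sum_{j=1}^kC_j\,e^{2e_jv}=\sum_{i=1}^pR_i(v),\qquad R_i\in\E(n_i),\quad n_i\in\C .
\]
Then $C_j=0$ for every $j$ such that $|e_j|$ is smaller than all the nonzero $|n_i|$.
\end{lemma}

\noindent\textit{Proof}: For $n_i\ne0$, let $T_i$ be the translation by $\sqrt{-1}\,\pi/n_i$. The operator $T_i-1$ lowers the degree of a polynomial with periodic coefficients, so a power of it annihilates $R_i$. Apply the product of these commuting powers to the identity. The right side becomes a rational function. The term $e^{2e_jv}$ is multiplied by a product of factors $e^{2\pi\sqrt{-1}\,e_j/n_i}-1$, and none of them vanishes if $0<|e_j/n_i|<1$ for all these $i$. We conclude because exponentials with distinct exponents are linearly independent over the rational functions. $\diamondsuit$

\medskip\noindent\textit{Proof of Theorem \ref{Main1}}: By Lemma \ref{Tail}, the expansions (\ref{Exp}) can be summed over $l$. Both sides of Assumption 2 thus have expansions in $\la$ and $v$, and these coincide. The leading terms show that $b(0)>0$.

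Let $l\ge2$ and compare the coefficients of $\la^{2l+2}$. Multipoles of order greater than $l$ do not contribute, and we obtain
\begin{equation}\label{Key}
 c_l\,e^{2\gamma_lv}-b(0)\,\tilde c_l\,e^{2\tilde\gamma_lv}\ \in\ \sum_{l'<l}\big(\E(\nu_{l'})+\E(\tilde\nu_{l'})\big).
\end{equation}
This holds first for germs at $v=0$, and then for meromorphic functions on $\C$.

Since $M>0$, (\ref{gph}) is a nonzero rational function of $l$ which tends to $0$. So $|\gamma_l|$ is eventually positive and strictly decreasing. For large $l$ it is therefore smaller than every nonzero $|\nu_{l'}|$ with $l'<l$. The same holds for $\tilde\gamma_l$. Hence the smaller of $|\gamma_l|$ and $|\tilde\gamma_l|$ lies below all the nonzero $|\nu_{l'}|$ and $|\tilde\nu_{l'}|$ in (\ref{Key}). As $c_l,\tilde c_l>0$, Lemma \ref{Sep} forces
\begin{equation}\label{Result}
 \gamma_l=\tilde\gamma_l,\qquad c_l=b(0)\,\tilde c_l\qquad\text{for all large }l .
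\end{equation}

The first equality and (\ref{gph}) give $M=\tilde M$. The second gives $\tilde A_l=b(0)^{1/2}A_l$. By Proposition \ref{Zero} and Lemma \ref{StaticLemma}(ii), $a$ and $\tilde a$ are proportional as functions of $X$. Both are equivalent to $r_\infty^{-1}e^{-X}$ at infinity, so they are equal. Finally,
\[
 \frac1r=\int_X^\infty a(Y)\,dY,\qquad F=r^2a^2 ,
\]
which proves the theorem. $\diamondsuit$

\section{The inverse problem for the full metric}\label{S4}

Photons carry no information on $\Omega$. In this section the black hole also emits a massless scalar field, and the observer does not distinguish the two species. By (\ref{Hawking}), the measured spectrum is then governed by
\[
 N^{\mathrm{tot}}=2N^{\ph}+N^{\sca}.
\]
We assume that $F_2\ne5M^2$. This holds, for instance, when the metric is a subextremal Reissner-Nordstr\"om metric near infinity.

\begin{theorem}\label{Main2}
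Let $g$ and $\tilde g$ be admissible, with $F_2\ne5M^2$ and $\tilde F_2\ne5\tilde M^2$. Suppose that Assumption 2 holds with $N^{\mathrm{tot}}$ in place of $N^{\ph}$. Then $g=\tilde g$. In particular, the total Hawking spectrum on any interval $(0,\varepsilon)$ determines the metric in this class.
\end{theorem}

\noindent\textit{Proof}: Again $b(0)>0$. As in (\ref{Key}), the coefficient of $\la^{2l+2}$ shows that for $l\ge2$
\begin{equation}\label{Key2}
 2c_l^{\ph}e^{2\gamma_l^{\ph}v}+c_l^{\sca}e^{2\gamma_l^{\sca}v}-b(0)\big(2\tilde c_l^{\ph}e^{2\tilde\gamma_l^{\ph}v}+\tilde c_l^{\sca}e^{2\tilde\gamma_l^{\sca}v}\big)
\end{equation}
belongs to the sum of the algebras $\E(\nu)$ attached to the multipoles $l'<l$ of both fields and both metrics.

Put $k_0=6F_2-30M^2\ne0$. By (\ref{gph}) and (\ref{gsc}), both $\gamma_l^{\ph}$ and $\gamma_l^{\sca}$ equal $k_0/(8\mu)+O(\mu^{-3})$. Exchanging the metrics if necessary, we may assume $|k_0|\le|\tilde k_0|$. For large $l$, the numbers $\gamma_l^{\ph}$ and $\gamma_l^{\sca}$ are then nonzero, and smaller in modulus than every nonzero $\nu$ attached to a multipole $l'<l$.

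The rational function (\ref{gph}) has a pole at $l=0$, and (\ref{gsc}) has none. So a photon exponent and a scalar exponent, of the same metric or of different ones, can agree for only finitely many $l$. Lemma \ref{Sep} applied to (\ref{Key2}) therefore gives (\ref{Result}) for each field separately.

The photon equalities give $F=\tilde F$, as in the proof of Theorem \ref{Main1}. So $r$ and $a$ are the same functions of $X$ for both metrics. The scalar equalities, Proposition \ref{Zero} and Lemma \ref{StaticLemma}(ii) show that $r\Omega a^{1/2}$ and $r\tilde\Omega a^{1/2}$ are proportional. Since $\Omega$ and $\tilde\Omega$ tend to $1$ at infinity, they are equal. $\diamondsuit$

\end{document}
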